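\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,natbib}

\newcommand{\PP}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hateps}{\widehat{\eps}}
\newcommand{\hatF}{\widehat{F}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\bth}{\bar{\theta}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\An}{\mathcal{A}_n}
\newcommand{\tr}{^{\mathsf{T}}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Cop}{Cop}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[The oracle property of the residual copula]
{A short proof of the oracle property of the residual copula in
nonparametric time series}
\author{Claude}
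\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider time series whose conditional means and variances depend on a
covariate and whose standardized innovations are independent and identically
distributed. Neumeyer, Omelka and Hudecov\'a proved that the empirical copula of
local polynomial residuals is uniformly within $o_P(n^{-1/2})$ of the empirical
copula of the unobserved innovations. We give a short self-contained proof. The
residuals are compared with a shifted and rescaled copy of the innovations. This
copy has the same ranks as the innovations, and relative to it the first-order
effect of estimation is exactly zero. We need neither differentiability of the
copula mapping nor a linear expansion of the estimators, and one variance bound
replaces the uniform convergence rates for kernel estimators. The proof also
relaxes the order required of the smoothing bias from $n^{-1/2}$ to $n^{-1/4}$.
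\end{abstract}

\maketitle

\section{Introduction}

The dependence between several time series, such as the returns on a number of
currencies, is often studied after the conditional mean and the volatility of each
series have been filtered out. A flexible framework is the nonparametric AR-ARCH
model
\begin{equation}\label{model}
 Y_{ji}=m_j(X_i)+\sigma_j(X_i)\,\eps_{ji},
\end{equation}
where $j$ labels the series, $i$ is time, and the covariate $X_i\in\RR^d$ can contain
lagged values. The conditional dependence of the series is then described by the
copula~$C$ of the innovations, which one estimates by the empirical copula of the
residuals. \citet[Theorem~1]{NOH} proved that, for local polynomial estimators of
$m_j$ and $\sigma_j$, this estimator is asymptotically equivalent to the `oracle'
estimator computed from the innovations. Their results on semiparametric estimation
and goodness-of-fit testing rest on that theorem. Our aim is a simpler proof of it.

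Related results are due to \citet{ChenFan} and \citet{Chan} for parametric dynamics,
and to \citet{GOV} and \citet{PS} for independent observations. The proof of
\citet{NOH} linearizes the estimators and bounds the linear terms and their
derivatives by the uniform rates of \citet{Hansen}. It combines the entropy of
H\"older classes with an equicontinuity theorem from \citet{DL}. It then computes the
first-order effect of estimation and checks that this effect is annihilated by the
Hadamard derivative of the copula mapping \citep{BV}. The closest later work known to
us is \citet{NO}. There the differentiability result is generalized so that the
first-order effect need not converge, and may be larger than $n^{-1/2}$. That approach
still requires derivatives of~$C$, and equicontinuity remains to be verified for each
model.

We use two observations. First, the oracle estimator does not change when the
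innovations are shifted and rescaled, even by random amounts. If these amounts are the
average errors of the fitted location and scale, the first-order effect is the mean of
a centred function. It vanishes, and there is nothing to compute. The two empirical
distribution functions are then within $o_P(n^{-1/2})$ of each other, and an
elementary Lipschitz bound passes this on to their copulas. Second, the estimators are
Lipschitz functions of finitely many kernel averages. On a cell of the size of the
bandwidth, each average is a Fourier series whose coefficients are sample means. One
variance bound for these means gives both the size and the complexity of the
estimation error, and the estimators are never differentiated in the covariate.

Several ingredients have precedents. The treatment of residuals by bracketing goes
back to \citet{AVK}, and a split of the fitting error into a common shift and a
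remainder occurs in \citet{LK}. For continuous marginals, the argument of
Lemma~\ref{lem:cop} is used for instance by \citet[Lemma~A.2]{MFT}. Separating the
variables of a kernel by Fourier analysis is an idea of \citet{Parzen}, applied here
cell by cell. Lemma~\ref{lem:chain} is the chaining argument of \citet{Dudley} for
sets, with the blocking of \citet{DMR}; we include its short proof. We quote only four
classical facts, each stated where it is used: the $\sqrt n$-rate of the empirical
distribution function, Davydov's inequality, Berbee's coupling and Bernstein's
inequality.

Section~\ref{sec:main} contains the estimators, the assumptions and the theorem.
The proof is in Appendix~A, and the four lemmas it uses are proved in Appendix~B.

\section{Main result}\label{sec:main}

Like \citet{NOH} we treat two series. Let $(Y_{1i},Y_{2i},X_i)_{i\in\ZZ}$ satisfy
\eqref{model} for $j=1,2$ and be observed for $i=1,\dots,n$. The innovations
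$\eps_i=(\eps_{1i},\eps_{2i})$ are i.i.d.\ with distribution function~$F$, whose
marginals $F_1,F_2$ have mean zero and variance one. Each $\eps_i$ is independent of
the covariates up to time~$i$.

Let $K(u)=\prod_{l=1}^d k(u_l)$ be a product kernel and
$H=\operatorname{diag}(h_n^{(1)},\dots,h_n^{(d)})$ the matrix of bandwidths. Let
$\psi(u)$ be the vector of all monomials in $u\in\RR^d$ of degree at most~$p$, with
first entry~$1$. The local polynomial estimator $\widehat m_j(x)$ is the first
coordinate of the vector $\gamma$ that minimizes
\[
 \sum_{i=1}^n\Big[Y_{ji}-\gamma\tr\psi\big(H^{-1}(X_i-x)\big)\Big]^2
 K\big(H^{-1}(X_i-x)\big).
\]
The same formula with $Y_{ji}^2$ in place of $Y_{ji}$ defines $\widehat s_j(x)$. Put
$\widehat\sigma_j^2=\widehat s_j-\widehat m_j^2$, and let
$\hateps_i=(\hateps_{1i},\hateps_{2i})$ with
$\hateps_{ji}=\{Y_{ji}-\widehat m_j(X_i)\}/\widehat\sigma_j(X_i)$. The proof shows that
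the quantities we use are well defined with probability tending to one.

\subsection{Empirical copula estimation}
For a sequence $c_n\to\infty$ put $J_n=[-c_n,c_n]^d$, $w_{ni}=\ind\{X_i\in J_n\}$ and
$W_n=\sum_{i=1}^n w_{ni}$. With inequalities between vectors read componentwise, let
\[
 \hatF_{\hateps}(y)=\frac1{W_n}\sum_{i=1}^n w_{ni}\ind\{\hateps_i\le y\},\qquad
 \hatF_{\eps}(y)=\frac1n\sum_{i=1}^n\ind\{\eps_i\le y\},\qquad y\in\RR^2 .
\]
For a distribution function $G$ with marginals $G_1,G_2$ write
$\Cop(G)(u_1,u_2)=G\big(G_1^{-1}(u_1),G_2^{-1}(u_2)\big)$, where
$G_j^{-1}(u)=\inf\{y:G_j(y)\ge u\}$. The residual and the oracle estimator of $C$ are
\[
 \widetilde C_n=\Cop(\hatF_{\hateps}),\qquad C_n^{(or)}=\Cop(\hatF_{\eps}).
\]

\subsubsection*{Regularity assumptions}
Put $J_n^+=J_n+H[-1,1]^d$. Bounds involving $n$ are required for all large~$n$.
\begin{itemize}
\item[$(\boldsymbol\beta)$] $(X_i,Y_{1i},Y_{2i})_{i\in\ZZ}$ is strictly stationary, and
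its $\beta$-mixing coefficients are $\beta_i=O(i^{-b})$ for some $b>d+3$.
\item[$\mathbf{(F_{\boldsymbol\eps})}$] The second-order partial derivatives of $F$
exist, and $(1+|y_j|)(1+|y_l|)\,\partial^2F(y)/\partial y_j\partial y_l$ is bounded on
$\RR^2$ for $j,l\in\{1,2\}$.
\item[$\mathbf{(F_X)}$] $X_i$ has a bounded density $f_X$ with bounded first-order
partial derivatives. Moreover $c_n=O((\log n)^{1/d})$, and $f_X\ge(\log n)^{-D}$ on
$J_n$ for some~$D$.
\item[$\mathbf{(M)}$] For $j=1,2$ we have $\E|\eps_{j0}|^{2s}<\infty$ with some
$s>\frac{2b-2-d}{b-3-d}$. There are $i^*$ and $B$ such that for $i\ge i^*$ the joint
density of $(X_0,X_i)$ satisfies $\sigma_j^2(x)\sigma_j^2(x')f_{X_0,X_i}(x,x')\le B$.
\item[$\mathbf{(m\boldsymbol\sigma)}$] For some $D$ the following holds on $J_n^+$. The
functions $m_j,\sigma_j$ and their partial derivatives up to order $p$ are bounded by
$(\log n)^D$, those of order $p$ are Lipschitz with constant $(\log n)^D$, and
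$\sigma_j\ge(\log n)^{-D}$.
\item[$\mathbf{(Bw)}$] For some sequence $h_n$, each ratio $h_n^{(l)}/h_n$ has a limit
in $(0,\infty)$. For some $\delta>\frac d{b-1}$ and every $D>0$,
\[
 nh_n^{4p+4}(\log n)^D\to0,\qquad nh_n^{3d+2\delta}(\log n)^{-D}\to\infty .
\]
\item[$\mathbf{(k)}$] $k$ is a probability density that vanishes outside $[-1,1]$ and
has $d+2$ continuous derivatives on~$\RR$.
\end{itemize}

\begin{remark}
These are the assumptions of \citet{NOH}, with a weaker $\mathbf{(Bw)}$ and without the
conditions that we do not need, such as those on the tails of the marginal densities.
They state $\mathbf{(m\boldsymbol\sigma)}$ on $J_n$ and use $J_n^+\subset J_{2n}$ in the
proof of their Lemma~1, which gives the form above. The larger set enters because the
estimators on $J_n$ use the observations in $J_n^+$. Their theorem also names a
condition $\mathbf{(J_n)}$ that is not displayed separately; their requirements on $J_n$
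appear in $\mathbf{(F_X)}$.
\end{remark}

\begin{remark}
\citet{NOH} require $nh_n^{2p+2}(\log n)^D\to0$. Under $\mathbf{(Bw)}$ one can take
$h_n=n^{-1/a}$ for any $a$ with $3d+\frac{2d}{b-1}<a<4p+4$. For $d=p=1$ this includes
the usual order $n^{-1/5}$, so undersmoothing is not needed.
\end{remark}

\begin{theorem}\label{thm}
Under the regularity assumptions above,
\[
 \sup_{u\in[0,1]^2}\sqrt n\,\big|\widetilde C_n(u)-C_n^{(or)}(u)\big|=o_P(1).
\]
\end{theorem}

Hence $\sqrt n(\widetilde C_n-C)$ converges weakly whenever $\sqrt n(C_n^{(or)}-C)$
does, for instance under the condition of \citet{Segers}, and the limits coincide.

\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A - Proof of Theorem~\ref{thm}}

From now on $n$ is large, $|\cdot|$ is the Euclidean norm, and $c$ denotes constants
that may change from line to line. We write $a\lesssim a'$ if $a\le c(\log n)^Da'$ for
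some constants $c$ and~$D$. Constants depend only on the model, the estimator and the
sequence~$c_n$, so all bounds are uniform in $x$, $y$ and the other running variables.
We drop the index of $J_n$, $J_n^+$ and~$h_n$.

Since $d/(b-1)<1$, we may decrease $\delta$ and assume $\delta<1$. Put
$\rho_n=(nh^d)^{-1/2}$ and $v_n=h^{d+\delta}$. By $\mathbf{(Bw)}$, for every~$D$,
\begin{equation}\label{rates}
\begin{gathered}
 \rho_n(\log n)^D=o(v_n),\qquad
 (\rho_n^2+h^{2p+2})(\log n)^D=o(n^{-1/2}),\\
 n^{-1/2}\le v_n\le h\le n^{-1/(4p+4)}.
\end{gathered}
\end{equation}
For the second relation, note that $nh^{3d}\ge1$ implies $\rho_n^2\le n^{-2/3}$.

Let $P$ be the law of $Z_i=(X_i,\eps_i)$, let $P_n$ be the empirical measure of
$Z_1,\dots,Z_n$, and put $\nu_n=P_n-P$. As $Z_i$ is a function of
$(X_i,Y_{1i},Y_{2i})$, the sequence $(Z_i)$ inherits $(\boldsymbol\beta)$. Let $\mu$ be
the law of $X_i$ restricted to~$J$. Its total mass $\omega_n$ tends to one.

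\subsection*{A1: Comparison with shifted and rescaled innovations}

For $\theta=(a_1,a_2,r_1,r_2)$ in $\Theta=[-\frac14,\frac14]^4$ and $y\in\RR^2$ put
\[
 \theta[y]=\big(a_1+(1+r_1)y_1,\ a_2+(1+r_2)y_2\big).
\]
Let $\hth(x)$ have the coordinates $a_j=\{\widehat m_j(x)-m_j(x)\}/\sigma_j(x)$ and
$r_j=\widehat\sigma_j(x)/\sigma_j(x)-1$. In Section~A2 we find an event of probability
tending to one on which $\hth$ maps $J$ into~$\Theta$, and we work on that event. For
$X_i\in J$, the inequality $\hateps_i\le y$ is equivalent to $\eps_i\le\hth(X_i)[y]$.
Define the average error
\[
 \bth=\omega_n^{-1}\int\hth\,d\mu\in\Theta .
\]
We shall prove that
\begin{equation}\label{key}
 \sup_{y}\big|\hatF_{\hateps}(y)-\hatF_\eps(\bth[y])\big|=o_P(n^{-1/2}).
\end{equation}
This gives the theorem. Indeed, $y\mapsto\hatF_\eps(\bth[y])$ is the empirical
distribution function of the innovations after an increasing affine transformation of
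each coordinate, so its image under $\Cop$ is $C_n^{(or)}$. Since $F$ is continuous, the
jumps of its marginals are almost surely $1/n$. Now apply Lemma~\ref{lem:cop}.

To prove \eqref{key}, define for functions $\theta:J\to\Theta$ and $y,z\in\RR^2$ the sets
\[
 A_y(\theta)=\{(x,e):x\in J,\ e\le\theta(x)[y]\},\qquad
 B_z=\{(x,e):x\in\RR^d,\ e\le z\}.
\]
Sections A2 and A3 show that
\begin{align}
 \sup_y\big|P(A_y(\hth))-\omega_nF(\bth[y])\big|&=o_P(n^{-1/2}),\label{drift}\\
 \sup_y\big|\nu_n(A_y(\hth))-\nu_n(B_{\bth[y]})\big|&=o_P(n^{-1/2}),\label{fluct}
\end{align}
where $P$ and $\nu_n$ are evaluated at the realized sets. Adding the two relations, we
get uniformly in $y$, with $z=\bth[y]$,
\[
 \frac1n\sum_{i=1}^nw_{ni}\ind\{\hateps_i\le y\}=P_n(A_y(\hth))
 =\omega_n\hatF_\eps(z)+(1-\omega_n)\{\hatF_\eps(z)-F(z)\}+o_P(n^{-1/2}).
\]
The innovations are i.i.d., so $\sup_z|\hatF_\eps(z)-F(z)|=O_P(n^{-1/2})$
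\citep{Kiefer}, and the middle term on the right is $o_P(n^{-1/2})$. Letting
$y_1,y_2\to\infty$ gives $W_n/n=\omega_n+o_P(n^{-1/2})$. Division by $W_n/n$ yields
\eqref{key}.

\subsection*{A2: Showing \eqref{drift}}

We first describe $\hth$. Let $T(x)\in\RR^{d'}$ be the vector of all kernel averages
\begin{equation}\label{T}
 \frac1{n\det H}\sum_{i=1}^n\xi_i\,K_\iota\big(H^{-1}(X_i-x)\big),\qquad
 \xi_i\in\{1,Y_{1i},Y_{2i},Y_{1i}^2,Y_{2i}^2\},
\end{equation}
where $K_\iota(u)=u^\iota K(u)$ and $u^\iota$ runs through the monomials of degree at
most~$2p$. Put $S=T-\E T$. Lemma~\ref{lem:Phi} provides deterministic maps
$\Phi_x:\RR^{d'}\to\frac12\Theta$, $x\in J$, and numbers $\tau_n\gtrsim1$ such that
\begin{equation}\label{Phi}
\begin{gathered}
 |\Phi_x(t)-\Phi_x(t')|\lesssim|t-t'|,\qquad|\Phi_x(0)|\lesssim h^{p+1},\\
 \hth(x)=\Phi_x(S(x))\quad\text{whenever }|S(x)|\le\tau_n .
\end{gathered}
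\end{equation}
For a function $g$ on $J$ we write $\Phi(g)$ for $x\mapsto\Phi_x(g(x))$.

The \emph{cells} are the nonempty sets $I=J\cap H(\ell+[0,1)^d)$, $\ell\in\ZZ^d$. Their
number is $\lesssim h^{-d}$, and $\mu(I)\le ch^d$. For $\kappa\in\ZZ^d$ put
$e_\kappa(x)=\exp(\mathrm i\pi\kappa\tr H^{-1}x/2)$ and $\|\kappa\|=\max_l|\kappa_l|$.
Given $\varrho_n>0$, let $\Sn$ be the class of functions $g:J\to\RR^{d'}$ that have on
each cell $I$ an expansion $g=\sum_\kappa g_{I,\kappa}e_\kappa$ with
\begin{equation}\label{Sn}
 h^d\sum_IR_I^2\le\varrho_n^2,\qquad\text{where}\quad
 R_I=\sum_\kappa(1+\|\kappa\|)^{d+\delta}|g_{I,\kappa}| .
\end{equation}
By Lemma~\ref{lem:Fourier} there is a deterministic $\varrho_n\lesssim\rho_n$ for which
$\PP(S\in\Sn)\to1$. Let $R(x)=R_I$ for $x\in I$. By \eqref{rates} and \eqref{Sn}, every
$g\in\Sn$ satisfies
\begin{equation}\label{R}
 |g|\le R\le h^{-d/2}\varrho_n\le h^{d/2},\qquad\int R^2\,d\mu\lesssim\rho_n^2 .
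\end{equation}
The event announced in Section~A1 is $\{S\in\Sn\}$. Since $h^{d/2}\le\tau_n$, on this
event
\begin{equation}\label{size}
 \hth=\Phi(S),\qquad\sup_J|\hth|\lesssim h^{1/2},\qquad
 \int|\hth|^2\,d\mu\lesssim\rho_n^2+h^{2p+2}.
\end{equation}

Next consider $\varphi_y(\theta)=F(\theta[y])$. For $\theta\in\Theta$ we have
$1+|y_j|\le\frac43(1+|\theta[y]_j|)$. Hence, by $\mathbf{(F_{\boldsymbol\eps})}$, the
second-order partial derivatives of $\varphi_y$ are bounded on~$\Theta$, uniformly
in~$y$. As $0\le\varphi_y\le1$, the mean value theorem shows that the first-order
derivatives are uniformly bounded too. Letting the other coordinate of $y$ tend to
infinity, we see that $\theta\mapsto F_j(\theta[y]_j)$ is Lipschitz, uniformly in~$y$.
Since $\eps_i$ is independent of~$X_i$, it follows for $\theta,\theta':J\to\Theta$ that
\begin{equation}\label{symdiff}
 P\big(A_y(\theta)\sd A_y(\theta')\big)\le c\int|\theta-\theta'|\,d\mu .
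\end{equation}
Independence also gives $P(A_y(\hth))=\int\varphi_y(\hth)\,d\mu$. By the choice
of~$\bth$ we have $\int(\hth-\bth)\,d\mu=0$, so the left side of \eqref{drift} is the
supremum over $y$ of
\[
 \Big|\int\big\{\varphi_y(\hth)-\varphi_y(\bth)
 -\nabla\varphi_y(\bth)\tr(\hth-\bth)\big\}\,d\mu\Big|
 \le c\int|\hth-\bth|^2\,d\mu\le c\int|\hth|^2\,d\mu .
\]
Now \eqref{drift} follows from \eqref{size} and \eqref{rates}.

\subsection*{A3: Showing \eqref{fluct}}

A \emph{bracket of size} $\eta$ is a pair of Borel sets $A^-\subset A^+$ with
$P(A^+\setminus A^-)\le\eta$. It covers all sets that lie between $A^-$ and~$A^+$.
Because $\delta>d/(b-1)$, we can fix $\alpha$ with
\[
 \frac d{d+\delta}<\alpha<1-\frac1b .
\]
We apply Lemma~\ref{lem:chain} twice with this $\alpha$, passing from $A_y(\hth)$ to
$B_{\bth[y]}$ through $A_y(\Phi(0))$.

By a \emph{quadrant family} we mean a family of sets
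\[
 \{(x,e):x\in\mathcal X,\ e_1\le t_1(x,y_1),\ e_2\le t_2(x,y_2)\},\qquad y\in\RR^2,
\]
where $\mathcal X$ and $t_j$ are Borel and each $t_j(x,\cdot)$ is an increasing
bijection of~$\RR$. Such a family is covered by at most $(1+1/\eta)^2$ brackets of
size~$2\eta$. To see this, cut $[-\infty,\infty]$ into at most $1+1/\eta$ intervals on
each of which the continuous function
$y_j\mapsto\PP\{X_0\in\mathcal X,\,\eps_{j0}\le t_j(X_0,y_j)\}$ increases by at
most~$\eta$. Then use the lower and upper corners of the resulting rectangles.

\subsubsection*{From $A_y(\Phi(0))$ to $B_{\bth[y]}$}
Both $\{A_y(\Phi(0))\}_y$ and $\{B_z\}_z$ are deterministic quadrant families. By
\eqref{Phi}, \eqref{size} and \eqref{symdiff},
\[
 P\big(A_y(\Phi(0))\sd B_{\bth[y]}\big)\le1-\omega_n+h^{1/4}.
\]
Lemma~\ref{lem:chain}, applied to the union of the two families with
$\eta_n=1-\omega_n+h^{1/4}$, gives
\begin{equation}\label{step1}
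 \sup_y\big|\nu_n(A_y(\Phi(0)))-\nu_n(B_{\bth[y]})\big|=o_P(n^{-1/2}).
\end{equation}

\subsubsection*{From $A_y(\hth)$ to $A_y(\Phi(0))$}
Let $\An=\{A_y(\Phi(g)):y\in\RR^2,\ g\in\Sn\}$ and $\eta\in[1/n,v_n]$. We construct
brackets for $\An$ by truncating and rounding the expansion of~$g$.

Put $M=\lceil h\eta^{-1/(d+\delta)}\rceil$. As $\eta\le v_n$, we have
$M\le2h\eta^{-1/(d+\delta)}$. Keep only the terms with $\|\kappa\|<M$. By \eqref{Sn}
this changes $g$ by at most $RM^{-(d+\delta)}\le R\eta/v_n$. There remain at most
$(2M)^d\le n$ coefficients per cell and $\lesssim\eta^{-d/(d+\delta)}$ in total, each of
norm at most one. Round their real and imaginary parts to multiples of~$n^{-3}$, and
let $g^\circ$ be the real part of the resulting function. By \eqref{Phi}, for some
deterministic $\Lambda_n\lesssim1$,
\[
 |\Phi(g)-\Phi(g^\circ)|\le\Lambda_n\big(R\eta/v_n+n^{-2}\big).
\]
Let $\Gamma$ be the right side, rounded up to a multiple of~$n^{-2}$. This function is
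constant on cells, and \eqref{R} and \eqref{rates} give
\[
 \Gamma\le\tfrac18,\qquad\int\Gamma\,d\mu\le\eta .
\]
Each rounded number takes at most $2n^3+1$ values, and the number of cells is
$\lesssim h^{-d}\le\eta^{-d/(d+\delta)}$. So, as $g$ ranges over $\Sn$, the logarithm of
the number of pairs $(g^\circ,\Gamma)$ is $\lesssim\eta^{-d/(d+\delta)}$.

For each pair put
\[
 E_y^\pm=A_y\big(\Phi(g^\circ)\pm\Gamma\cdot(1,1,\sign y_1,\sign y_2)\big).
\]
The thresholds of these sets are $\Phi_x(g^\circ(x))[y]_j\pm\Gamma(x)(1+|y_j|)$. Thus
$\{E_y^-\}_y$ and $\{E_y^+\}_y$ are quadrant families, and
\[
 E_y^-\subset A_y(\Phi(g))\subset E_y^+,\qquad P(E_y^+\setminus E_y^-)\le c\eta,
\]
the last by \eqref{symdiff}. Cover each of the two families by brackets of size~$2\eta$.
The lower end of a bracket for $E_y^-$ and the upper end of a bracket for $E_y^+$ form a
bracket of size $c\eta$ for $A_y(\Phi(g))$. There are at most $(1+1/\eta)^4$ of these
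for each pair, so the logarithm of their total number is again
$\lesssim\eta^{-d/(d+\delta)}$. This is at most $\eta^{-\alpha}$, because
$\eta\le n^{-1/(4p+4)}$ and $\alpha>d/(d+\delta)$.

Finally, $0\in\Sn$, and \eqref{Phi}, \eqref{R} and \eqref{symdiff} give
$P\big(A_y(\Phi(g))\sd A_y(\Phi(0))\big)\lesssim\rho_n$ for $g\in\Sn$. By \eqref{rates}
this probability is at most~$v_n$. Lemma~\ref{lem:chain} with $\eta_n=v_n$ yields
\[
 \sup_y\big|\nu_n(A_y(\hth))-\nu_n(A_y(\Phi(0)))\big|=o_P(n^{-1/2}).
\]
Together with \eqref{step1} this proves \eqref{fluct}, and hence the theorem. \qed

\renewcommand{\theequation}{B\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B - Auxiliary results}

The regularity assumptions and the conventions of Appendix~A remain in force.

\begin{lemma}\label{lem:cop}
Let $G,G'$ be distribution functions of finitely supported laws on $\RR^2$ with
$\sup|G-G'|\le\eta$. If the marginals of $G'$ have jumps of at most $1/n$, then
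$\sup|\Cop(G)-\Cop(G')|\le3\eta+2/n$.
\end{lemma}

\begin{proof}
Both functions vanish if $u_1u_2=0$. Otherwise put $y_j=G_j^{-1}(u_j)$ and
$y_j'=(G_j')^{-1}(u_j)$. Since $G_j(y_j-)\le u_j\le G_j(y_j)$ and
$\sup|G_j-G_j'|\le\eta$,
\[
 u_j-\eta\le G_j'(y_j)\le u_j+\eta+1/n,\qquad u_j\le G_j'(y_j')\le u_j+1/n .
\]
Therefore
$|G(y)-G'(y')|\le\eta+\sum_{j=1}^2|G_j'(y_j)-G_j'(y_j')|\le3\eta+2/n$.
\end{proof}

\begin{lemma}\label{lem:Phi}
There are deterministic maps $\Phi_x:\RR^{d'}\to\frac12\Theta$, jointly Borel in $x\in J$
and their argument, and numbers $\tau_n\gtrsim1$, such that \eqref{Phi} holds.
\end{lemma}

\begin{proof}
By the normal equations, each of $\widehat m_j(x)$ and $\widehat s_j(x)$ is the first
coordinate of a vector $\widehat Q^{-1}\widehat V$, where the entries of $\widehat Q$ and
$\widehat V$ are among those of~$T(x)$. This expresses $\hth(x)$ as $\Psi_x(T(x))$ for a
deterministic map~$\Psi_x$. We first evaluate $\Psi_x$ at $\E T(x)$. Let $\zeta$ be the
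relevant regression function, $m_j$ or $m_j^2+\sigma_j^2$. Then
\begin{align*}
 Q=\E\widehat Q&=\int\psi(u)\psi(u)\tr K(u)f_X(x+Hu)\,du,\\
 V=\E\widehat V&=\int\psi(u)\,\zeta(x+Hu)K(u)f_X(x+Hu)\,du,
\end{align*}
and $|V|\lesssim1$. As $f_X$ is Lipschitz, $f_X\gtrsim1$ on~$J^+$. The matrix
$\int\psi\psi\tr K$ is positive definite, so the smallest eigenvalue of $Q$ is
$\gtrsim1$. Taylor's formula gives a vector $\gamma$ with first coordinate $\zeta(x)$
such that $|\zeta(x+Hu)-\psi(u)\tr\gamma|\lesssim h^{p+1}$ on $[-1,1]^d$. Hence
$|Q^{-1}V-\gamma|\lesssim h^{p+1}$. Since $|m_j|\lesssim1$ and $\sigma_j\gtrsim1$, it
follows that $|\Psi_x(\E T(x))|\lesssim h^{p+1}$.

Let $\tau_n=(\log n)^{-D}$ with $D$ large. On the ball of radius $\tau_n$ around
$\E T(x)$, the smallest eigenvalue of the matrix to be inverted stays $\gtrsim1$, and the
fitted variances stay above $\sigma_j^2(x)/2$. The map $\Psi_x$ is composed of this
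inversion, sums, products, the square roots of these variances and division
by~$\sigma_j(x)$. Its derivative on the ball is therefore $\lesssim1$. After a further
increase of~$D$, it maps the ball into $\frac12\Theta$. Put
$\Phi_x(t)=\Psi_x(\E T(x)+\Pi t)$, where $\Pi$ is the projection onto
$\{|t|\le\tau_n\}$. As $\Pi$ is $1$-Lipschitz, \eqref{Phi} follows.
\end{proof}

\begin{lemma}\label{lem:Fourier}
There is a deterministic $\varrho_n\lesssim\rho_n$ such that $\PP(S\in\Sn)\to1$.
\end{lemma}

\begin{proof}
Fix a cell $I$ and a coordinate \eqref{T} of~$T$. The function $K_\iota$ is a product of
univariate functions with $d+2$ continuous derivatives and support in $[-1,1]$.
Integration by parts in each variable shows that its Fourier series on $[-2,2]^d$
satisfies
\[
 K_\iota(u)=\sum_{\kappa\in\ZZ^d}\gamma_\kappa\exp(-\mathrm i\pi\kappa\tr u/2),\qquad
 |\gamma_\kappa|\le c\prod_{l=1}^d(1+|\kappa_l|)^{-(d+2)} .
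\]
Since $1+\|\kappa\|\le\prod_l(1+|\kappa_l|)$ and $\delta<1$, we have
$\sum_\kappa(1+\|\kappa\|)^{d+\delta}|\gamma_\kappa|<\infty$.

Put $I^+=I+H[-1,1]^d\subset J^+$ and let $x\in I$. The vector $H^{-1}(X_i-x)$ lies in
$[-2,2]^d$ if $X_i\in I^+$, and outside $[-1,1]^d$ otherwise. So on $I$ the chosen
coordinate of $S$ equals
\begin{equation}\label{series}
 \sum_\kappa e_\kappa(x)\,\frac{\gamma_\kappa}{n\det H}
 \sum_{i=1}^n(U_{i,\kappa}-\E U_{i,\kappa}),\qquad
 U_{i,\kappa}=\xi_i\,\ind\{X_i\in I^+\}\,e_{-\kappa}(X_i).
\end{equation}
We claim that, uniformly in $I$ and $\kappa$,
\begin{equation}\label{var}
 \E\Big|\sum_{i=1}^n(U_{i,\kappa}-\E U_{i,\kappa})\Big|^2\lesssim nh^d .
\end{equation}
Granting this, Minkowski's inequality shows that the expansion \eqref{series} has
$\E R_I^2\lesssim\rho_n^2$. Thus $\E\,h^d\sum_IR_I^2\lesssim\rho_n^2$, and the lemma
follows from Markov's inequality with $\varrho_n=\rho_n(\log n)^D$ for a large~$D$.

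To prove \eqref{var}, let $U_i$ be the real or the imaginary part of $U_{i,\kappa}$. Then
$|U_i|\lesssim(1+|\eps_i|^2)\ind\{X_i\in I^+\}$. By independence of $\eps_i$ and $X_i$,
the moments of $|U_i|$ of orders $1$, $2$ and $s$ are $\lesssim h^d$. In particular
$|\cov(U_0,U_i)|\lesssim h^d$ for all~$i$.

Put $t=1-2/s$. For $i\ge i^*$, assumptions $\mathbf{(M)}$ and
$\mathbf{(m\boldsymbol\sigma)}$ give $\PP(X_0\in I^+,X_i\in I^+)\lesssim h^{2d}$. By
H\"older's inequality,
\[
 |\cov(U_0,U_i)|\le\|U_0\|_s^2\,\PP(X_0\in I^+,X_i\in I^+)^t+(\E U_0)^2
 \lesssim h^{d(1+t)} .
\]
The covariance inequality of \citet{Davydov}, valid for $2<s\le\infty$, gives
\begin{equation}\label{davydov}
 |\cov(U_0,U_i)|\le c\,\beta_i^{1-2/s}\,\|U_0\|_s\|U_i\|_s ,
\end{equation}
which is $\lesssim i^{-bt}h^{d(1-t)}$. The geometric mean of the two bounds is
$h^d\,i^{-bt/2}$. By $\mathbf{(M)}$ we have $s>2+\frac{d+4}{b-3-d}>2+\frac4{b-2}$, so
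$bt>2$. Summing over $i$ proves \eqref{var}.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $0<\alpha<1-1/b$, $c_*\ge1$ and $n^{-1/2}\le\eta_n\to0$. Let $\An$ be deterministic
classes of Borel sets in $\RR^{d+2}$. Suppose that, for all large $n$ and all
$\eta\in[1/n,\eta_n]$, the class $\An$ is covered by at most $\exp(c_*\eta^{-\alpha})$
brackets of size~$c_*\eta$. Then, in outer probability,
\[
 \sup\big\{|\nu_n(A)-\nu_n(A')|:A,A'\in\An,\ P(A\sd A')\le\eta_n\big\}=o_P(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
Put $q=\lceil n^{1/(2b)}\log n\rceil$. We first show that any set of at most $e^N$
functions $f$, $N\ge1$, with $|f|\le1$ and $P|f|\le\eta\le1$ satisfies
\begin{equation}\label{finite}
 \E\max_f|\nu_n(f)|\le c\Big(\sqrt{N\eta^{1-1/b}/n}+qN/n+q^{-b}\Big).
\end{equation}
Cut $Z_1,\dots,Z_n$ into consecutive blocks of length $q$, the last possibly shorter. By
Berbee's coupling lemma \citep[Lemma~5.1]{Rio}, applied successively, the odd-numbered
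blocks can be replaced by independent blocks with the same laws, each differing from the
original with probability at most~$\beta_q$. The same holds for the even-numbered
blocks. The replacement changes the left side of \eqref{finite} by at most~$2\beta_q$.

The centred sum of $f(Z_i)$ over a block is bounded by~$2q$. By \eqref{davydov} with
$s=\infty$, its variance is at most the length of the block times
\[
 c\Big(\eta+\sum_{i\ge1}\min(\eta,i^{-b})\Big)\le c\,\eta^{1-1/b}.
\]
Bernstein's inequality has the following maximal form
\citep[Lemmas~2.2.9 and~2.2.10]{vdVW}. Suppose each of at most $e^N$ variables is a sum
of independent centred terms, bounded by $\lambda$ and of total variance at most~$V$.
Then the expected maximum of their absolute values is at most $c(\sqrt{NV}+N\lambda)$.
Applying this to the odd and to the even blocks gives \eqref{finite}.

Now put $\eta^{(l)}=2^{-l}\eta_n$, and let $L$ be the first index with
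$\eta^{(L)}\le n^{-1/2}/\log n$. Then $L\le c\log n$ and
$\eta^{(L)}\ge n^{-1/2}/(2\log n)$. For each $l=0,\dots,L$ fix a cover of $\An$ by
brackets of size $c_*\eta^{(l)}$ as in the hypothesis. Let $D_l$ be the maximum of
$|\nu_n(E)-\nu_n(E')|$ over all $E,E'$ that are ends of brackets of level $l$ or $l-1$ and
satisfy $P(E\sd E')\le3c_*\eta^{(l)}$.

For $A\in\An$ choose at each level a bracket $A_l^-\subset A\subset A_l^+$. Then
\[
 \nu_n(A_L^-)-c_*\eta^{(L)}\le\nu_n(A)\le\nu_n(A_L^+)+c_*\eta^{(L)},
\]
so $|\nu_n(A)-\nu_n(A_L^+)|\le D_L+c_*\eta^{(L)}$. Moreover
$|\nu_n(A_l^+)-\nu_n(A_{l-1}^+)|\le D_l$ for $l\ge1$. If $P(A\sd A')\le\eta_n$, the values
of $\nu_n$ at the upper ends chosen for $A$ and $A'$ at level zero differ by at
most~$D_0$. The supremum in the lemma is therefore at most
$4\sum_{l=0}^LD_l+2c_*\eta^{(L)}$. Applying \eqref{finite} at level $l$ with
$N=c\,(\eta^{(l)})^{-\alpha}$ and summing the geometric series, we obtain
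\[
 \sqrt n\sum_{l=0}^L\E D_l\le c\Big(\eta_n^{(1-1/b-\alpha)/2}
 +n^{(\alpha+1/b-1)/2}(\log n)^{1+\alpha}+(\log n)^{1-b}\Big).
\]
All three terms tend to zero, and so does $\sqrt n\,\eta^{(L)}$.
\end{proof}

\end{document}
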